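\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath,enumerate}

\newtheorem{thm}[equation]{Theorem}
\numberwithin{equation}{section}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{rmk}[equation]{Remark}

\def\on{\operatorname}
\def\ot{\otimes}
\def\w{\wedge}
\def\F{{\mathbb F}_2}
\def\sq{\on{Sq}}
\def\ext{\on{Ext}}
\def\im{\on{im}}
\def\res{\on{Res}}
\def\a{\alpha}
\def\z{\zeta}
\def\f{\varphi}
\def\mm{/\!/}
\def\cot{\mathbin{\square}}
\def\MO#1{MO\langle#1\rangle}
\def\BO#1{BO\langle#1\rangle}

\begin{document}

\title[Connective covers of $MO$]
{Connective covers of $MO$ and finite subalgebras of the Steenrod algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that, for every $k$, the mod 2 cohomology of the cobordism spectrum $\MO k$ is extended from a finite
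sub-Hopf algebra of the Steenrod algebra, and we find the smallest one. This was known for $k\le8$.
For $\MO9$ the answer is $A_4$, not $A_3$. As an application, we determine asymptotically the number of
cyclic summands in the 2-local groups $\pi_*(\MO k)$.
\end{abstract}
\maketitle

\section{Introduction}\label{intro}
In \cite{ABP}, Anderson, Brown, and Peterson computed Spin cobordism. Their work shows that $H^*(MSpin)$ is
\emph{extended} from the subalgebra $A_1$ of the mod 2 Steenrod algebra $A$, which means that it has the form
$A\ot_{A_1}M$. The corresponding fact for $MSO$ and $A_0$ goes back to Wall \cite{Wall}. For $\MO8$, Bahri and
Mahowald \cite{BM} proved that $A\mm A_2$ is a direct summand of the cohomology, and Pengelley \cite{Pen} proved that
the whole cohomology is extended from $A_2$. Such a theorem turns the $E_2$-term of the Adams spectral sequence into
Ext over a finite algebra, which is the setting for calculations such as \cite{GM}. Baker \cite{Baker} proved similar
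theorems for certain free $E_\infty$ analogues of these three spectra.

The pattern suggests $A_3$ for the next cover $\MO9$, but here it runs into the Hopf invariant one theorem.
Moreover, the homology of $\MO k$ no longer embeds in that of $MO$ when $k\ge9$. We know of no change-of-rings theorem
for any of these higher covers. The purpose of this paper is to decide, for all $k$, from which sub-Hopf algebras of
$A$ the module $H^*(\MO k)$ is extended.

Let $\f$ be the number of nonzero homotopy groups of $BO$ which are killed in forming $\BO k$. The classical results
say that $H^*(\MO k)$ is extended from $A_{\f-1}$ when $\f\le3$. In Section \ref{extsec}, we prove that it is always
extended from $A_\f$. So is the cohomology of every module spectrum of finite type over $\MO k$, and this includes twisted
cobordism theories. The input is Stong's calculation of $H^*(\BO k)$.

In Section \ref{minsec}, we show that when $k\ge9$ no smaller sub-Hopf algebra will do. The obstruction is a
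differential in the Adams spectral sequence of the sphere. We also find which of the classes $h_j$ are nonzero in the
$E_2$-term for $\MO k$.

In Section \ref{sizesec}, we use the finiteness of $A_\f$ to measure the cobordism groups. Almost all of their cyclic
summands are copies of $\F$ coming from Eilenberg--Mac Lane wedge summands of $\MO k$. Among the summands in dimensions
at most $n$, the proportion of exceptions tends to 0 faster than any power of $1/n$. We give an asymptotic formula for
the total number.

We treat only the prime 2. Our results do not decide whether $\on{tmf}$ is a wedge summand of $\MO8$;
see \cite{Dev} for that conjecture.

\section{A change-of-rings theorem for $\MO k$}\label{extsec}
Let $\BO k$ be the $(k-1)$-connected cover of $BO$, and let $\MO k$ be its Thom spectrum. We may assume that $k\ge2$ and
$k\equiv0,1,2$, or $4$ mod 8, so that $\pi_k(BO)\ne0$. Then $\f$ is the number of integers $s$ with $0<s<k$ and
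$s\equiv0,1,2$, or $4$ mod 8. The first values are as follows.
$$\begin{array}{c|ccccccc}k&2&4&8&9&10&12&16\\ \hline \f&1&2&3&4&5&6&7\end{array}$$

We write $A_n$ for the subalgebra of $A$ generated by $\sq^1,\sq^2,\ldots,\sq^{2^n}$, and we abbreviate $A_\f$ to $B$.
Homology and cohomology have coefficients in $\F$, and spectra are 2-local. Let $\xi_j$ be Milnor's generators of the
dual algebra $A_*$, and $\z_j$ their conjugates. Then
$$B_*=\F[\z_1,\ldots,\z_{\f+1}]/(\z_j^{2^{\f+2-j}}),$$
and the dual of $A\mm B$ is the left comodule algebra
$$D=A_*\cot_{B_*}\F=\F[\z_1^{2^{\f+1}},\z_2^{2^\f},\ldots,\z_{\f+1}^2,\z_{\f+2},\z_{\f+3},\ldots].$$
Finally, $\a(m)$ is the number of 1's in the binary expansion of $m$, and $P(V)$ is the Poincar\'e series of a graded
vector space $V$.

\begin{thm}\label{extthm}
\begin{enumerate}[(a)]
\item There is a map of $A_*$-comodule algebras $D\to H_*(\MO k)$.
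\item Let $X$ be a bounded below module spectrum over $\MO k$, in the homotopy category, and let
$N(X)=\F\ot_DH_*(X)$. Then $N(X)$ is a $B_*$-comodule, and there are natural isomorphisms
\begin{gather*}H_*(X)\approx A_*\cot_{B_*}N(X),\\
\ext_{A_*}(\F,H_*(X))\approx\ext_{B_*}(\F,N(X)).\end{gather*}
\item Let $N=N(\MO k)$, with dual $N^*$. Then $H^*(\MO k)\approx A\ot_BN^*$, and
$$P(N)=P(H^*(\BO k))\cdot\prod_{j=1}^{\f+1}(1-t^{2^{\f+2-j}(2^j-1)})\cdot\prod_{j\ge\f+2}(1-t^{2^j-1}).$$
\end{enumerate}
\end{thm}

\begin{rmk}{\rm Part (b) applies to $\MO k\w Y$ for any bounded below spectrum $Y$, in particular for any Thom
spectrum. It also applies to the Thom spectra over the $(k-1)$-connected covers of $BPL$, $BTop$, and $BG$.}\end{rmk}

Let $K=K(\pi_k(BO),k)$. Let $p:\BO k\to BO$ be the covering map and $\iota:\BO k\to K$ the first Postnikov section.
Both are infinite loop maps. We need the following part of the results of \cite{Stong}, where the algebra $\im(\iota^*)$
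is also determined explicitly.

\begin{thm}[Stong]\label{stong} There are classes $\theta_i\in H^i(BO)$, congruent to $w_i$ modulo decomposables, such
that multiplication gives an isomorphism of algebras
$$\im(\iota^*)\ot\F[p^*\theta_i:\a(i-1)>\f]\approx H^*(\BO k).$$
Moreover, $p^*w_i=0$ for $0<i<2^\f$.\end{thm}

As in the case $k\le8$, our plan is to find a copy of $D$ in $H_*(MO)$ and lift it to $H_*(\MO k)$. We use the Thom
isomorphism to identify the algebras $H_*(BO)$ and $H_*(MO)=\F[b_1,b_2,\ldots]$, and we do the same for $\BO k$.
Coproducts will refer to the spaces, and coactions to the Thom spectra. Let
$$b(x)=\sum_{i\ge0}b_ix^{i+1},\qquad \xi(x)=\sum_{j\ge0}\xi_jx^{2^j},\qquad \z(x)=\sum_{j\ge0}\z_jx^{2^j},$$
with $b_0=\xi_0=\z_0=1$. The series $\xi(x)$ and $\z(x)$ are inverse under composition. The coaction on $H_*(MO)$ is given
by
\begin{equation}\label{coact}\sum\psi(b_i)x^{i+1}=\sum\xi(x)^{i+1}\ot b_i;\end{equation}
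see \cite{Sw}. Define $s_n\in H_n(MO)$ by
$$xb'(x)/b(x)=\sum_{n\ge0}s_nx^n.$$
Then $s_0=1$, and the other $s_n$ are the Newton polynomials in the $b_i$. Thus $s_{2n}=s_n^2$, and $s_n\equiv b_n$ modulo
decomposables if $n$ is odd. For $n>0$, $s_n$ is the nonzero primitive of $H_n(BO)$. As a functional on $H^n(BO)$, it
kills decomposables and takes the value 1 on $w_n$.

\begin{lem}\label{slem}
\begin{enumerate}[(a)]
\item The algebra map $A_*\to H_*(MO)$ sending $\z_j$ to $s_{2^j-1}$ is a map of comodules.
\item Let $I$ be the augmentation ideal of $A_*$. If $n$ is odd, then
$$\psi(s_n)\equiv1\ot s_n+\sum_{c\ge1}\z_c\ot s_{n+1-2^c}\mod I^2\ot H_*(MO),$$
where $s_m=0$ for $m<0$.
\end{enumerate}\end{lem}

Part (a) is the homological form of Mahowald's theorem that $H\F$ is a Thom spectrum over $\Omega^2S^3$
(\cite{Mah}, \cite{Pr}). We give a direct proof, which yields (b) as well.

\begin{proof} We have $s_n=\res\bigl(x^{-n}\,db(x)/b(x)\bigr)$. Apply (\ref{coact}) and substitute $x=\z(y)$. This gives
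$$\psi(s_n)=\sum_{m=0}^n\bigl(\text{coefficient of $y^{-m}$ in }\z(y)^{-n}\bigr)\ot s_m.$$
If $n=2^j-1$, then $\z(y)^{-n}=\z(y)\,\z(y)^{-2^j}$, and $\z(y)^{-2^j}$ is $y^{-2^j}$ plus terms of nonnegative degree in
$y$. So the part of $\z(y)^{-n}$ of nonpositive degree is $\sum_{c\le j}\z_cy^{2^c-2^j}$, and
$$\psi(s_{2^j-1})=\sum_{c=0}^j\z_c\ot s_{2^j-2^c}=\sum_{c=0}^j\z_c\ot s_{2^{j-c}-1}^{2^c}.$$
This agrees with the formula for the coproduct of $\z_j$, proving (a). For (b), note that if $n$ is odd, then
$\z(y)^{-n}\equiv y^{-n}(1+\sum_{c\ge1}\z_cy^{2^c-1})$ modulo $I^2$.\end{proof}

Although $p_*$ need not be injective, it becomes so when combined with $\iota_*$. The map
$(p,\iota):\BO k\to BO\times K$ induces a map of ring spectra $\MO k\to MO\w K_+$, and hence a map of comodule algebras
$$\beta:H_*(\MO k)\to H_*(MO)\ot H_*(K).$$

\begin{lem}\label{liftlem} The map $\beta$ is injective. Its image contains $s_i\ot1$ whenever $\a(i-1)>\f$.\end{lem}
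\begin{proof} The dual of $\beta$ is the algebra map $\beta^*:H^*(BO)\ot H^*(K)\to H^*(\BO k)$. This is onto by Theorem
\ref{stong}, and so $\beta$ is injective.

Suppose that $\a(i-1)>\f$. Using the decomposition in Theorem \ref{stong}, let $\lambda$ be the functional on
$H^*(\BO k)$ which gives the coefficient of $1\ot p^*\theta_i$. It vanishes on $\im(\iota^*)$ and on all products of two
classes of positive degree. Therefore $\lambda\circ\beta^*$ vanishes on $1\ot H^*(K)$ and on all decomposables. It takes the
value 1 on $\theta_i\ot1$, and hence on $w_i\ot1$. These properties characterize $s_i\ot1$, and so
$\beta(\lambda)=s_i\ot1$.\end{proof}

When $\a(i-1)>\f$, we will write $s_i$ also for the class $\beta^{-1}(s_i\ot1)$. It is primitive in $H_*(\BO k)$, since
$\beta$ is an injective map of Hopf algebras.

\begin{proof}[Proof of Theorem \ref{extthm}] (a) By Lemma \ref{slem}(a), we have a map of comodule algebras
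$$D\subset A_*\to H_*(MO)=H_*(MO)\ot1\subset H_*(MO)\ot H_*(K).$$
The generators of $D$ are the classes $\z_j^{2^e}$ with $e=\max(0,\f+2-j)$. Such a generator is sent to $s_i\ot1$ with
$i=2^e(2^j-1)$. Since $i-1=2^e(2^j-2)+(2^e-1)$, we have
$$\a(i-1)=j-1+e\ge\f+1.$$
By Lemma \ref{liftlem}, the image of $D$ lies in the image of the injection $\beta$. Composing with $\beta^{-1}$ gives
the required map.

(b) This is a standard argument of Milnor--Moore type, which we include for completeness. By (a), $M=H_*(X)$ is a
$D$-module in the category of $A_*$-comodules. The positive-degree part of $D$ maps to 0 in $B_*$, and so it is a
$B_*$-subcomodule of $D$. Hence $N(X)$ is a quotient $B_*$-comodule of $M$. The coaction, followed by the projection
$M\to N(X)$, defines a map
$$\kappa:M\to A_*\cot_{B_*}N(X)$$
of $A_*$-comodules and $D$-modules.

By \cite[4.7]{MM}, there is an isomorphism $A_*\approx D\ot B_*$ of left $D$-modules and right $B_*$-comodules,
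compatible with the projections to $B_*$. So the target of $\kappa$ is a free $D$-module, and $\F\ot_D\kappa$ is the
identity of $N(X)$. Since the modules are bounded below, $\kappa$ is onto. It splits as a map of $D$-modules, and so
$\F\ot_D\ker(\kappa)=0$. Thus $\ker(\kappa)=0$. The isomorphism of Ext groups is the change-of-rings theorem.

(c) Dualize (b), and use that $H_*(\MO k)\approx D\ot N$ as graded vector spaces.\end{proof}

\section{The smallest subalgebra}\label{minsec}
In this section we prove that Theorem \ref{extthm} is best possible when $k\ge9$. Together with the classical cases,
this gives a complete answer.

\begin{thm}\label{minthm} Let $C$ be a sub-Hopf algebra of $A$, finite or not. If $k\ge9$, then $H^*(\MO k)$ is an extended
module from $C$ if and only if $C\supset A_\f$. If $k\le8$, then it is extended from $C$ if and only if
$C\supset A_{\f-1}$.\end{thm}

The obstruction is the classical one which prevents $A\mm A_n$ from being the cohomology of a spectrum for $n\ge3$.
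We carry a differential of the sphere along the unit map. Davis and Mahowald use another differential of the sphere in a
similar way in \cite[Theorem 4.1]{DM}, to rule out a splitting of $\on{tmf}\w\on{tmf}$. We write $\ext_A(M)$ for
$\ext_A(M,\F)$, and we use the same name for a class in $\ext_A(\F)$ and for its image in
$E_2=\ext_A(H^*(\MO k))$.

\begin{prop}\label{hprop} In the $E_2$-term for $\MO k$, we have $h_j\ne0$ for $j<\f$ and $h_j=0$ for $j>\f$. If $k\ge9$, then
$h_\f\ne0$, and $d_2(h_\f)=h_0h_{\f-1}^2\ne0$.\end{prop}
\begin{proof} Let $U$ be the Thom class. By Theorem \ref{stong}, $\sq^iU=0$ for $0<i<2^\f$. So there is an $A$-module map
$A\mm A_{\f-1}\to H^*(\MO k)$ sending 1 to $U$. The composite
\begin{equation}\label{comp}\ext_A(\F)\to\ext_A(H^*(\MO k))\to\ext_{A_{\f-1}}(\F)\end{equation}
is the restriction homomorphism. It is nonzero on $h_j$ for $j<\f$.

Suppose that $H^*(\MO k)\approx A\ot_CM$. Then $M$ is 0 in negative degrees and $\F$ in degree 0, and so the augmentation
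of $H^*(\MO k)$ factors through $A\mm C$. Thus
\begin{equation}\label{fact}\ext_A(\F)\to\ext_A(H^*(\MO k))\ \text{ factors through }\ \ext_C(\F).\end{equation}
By Theorem \ref{extthm} we may take $C=A_\f$, and this shows that $h_j=0$ for $j>\f$.

Now let $k\ge9$, so that $\f\ge4$. In the Adams spectral sequence of the sphere,
$d_2(h_\f)=h_0h_{\f-1}^2$, and this is a nonzero element of $\ext_A^{3,2^\f+1}(\F)$ (\cite{Ad}, \cite{Wang}). Let $L$ be the
kernel of $A\mm A_{\f-1}\to\F$. It begins in degree $2^\f$, and so $\ext_A^{2,t}(L)=0$ for $t<2^\f+2$. The exact sequence
$$\ext_A^{2,t}(L)\to\ext_A^{3,t}(\F)\to\ext_{A_{\f-1}}^{3,t}(\F)$$
shows that (\ref{comp}) is nonzero on $h_0h_{\f-1}^2$. Hence this class is nonzero in the $E_2$-term for $\MO k$. By
naturality it is $d_2(h_\f)$ there, and so $h_\f\ne0$.\end{proof}

\begin{proof}[Proof of Theorem \ref{minthm}] A module extended from a subalgebra is extended from any larger one. So the
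conditions are sufficient by Theorem \ref{extthm} if $k\ge9$, and by \cite{Wall}, \cite{ABP}, and \cite{Pen} if $k=2$, 4,
and 8.

Conversely, suppose that $H^*(\MO k)$ is extended from $C\ne A$. Let $r$ be the smallest integer with
$\sq^{2^r}\notin C$. Then $C$ contains all elements of $A$ of degree less than $2^r$, and hence all decomposables of
degree $2^r$. The decomposables have codimension 1 in that degree, and so $C$ contains nothing else there. Therefore
$h_r$ restricts to 0 in $\ext_C(\F)$. By (\ref{fact}), $h_r=0$ in the $E_2$-term for $\MO k$. Proposition \ref{hprop} now
gives $r\ge\f$ in all cases, and $r\ge\f+1$ if $k\ge9$.\end{proof}

The factorization (\ref{fact}) also shows that, in each filtration, all but finitely many classes of the sphere map
to 0 in this $E_2$-term.

\begin{cor} The map $\ext_A^{s,t}(\F)\to\ext_A^{s,t}(H^*(\MO k))$ is $0$ if $t>(2^{\f+1}-1)s$.\end{cor}
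\begin{proof} The May spectral sequence for $\ext_B(\F)$ begins with a polynomial algebra on classes $h_{i,j}$ with $i\ge1$,
$j\ge0$, and $i+j\le\f+1$; see \cite[\S3.2]{Rav}. The class $h_{i,j}$ has $s=1$ and $t=2^j(2^i-1)\le2^{\f+1}-1$. So
$\ext_B^{s,t}(\F)=0$ in the stated range.\end{proof}

\section{The size of $\pi_*(\MO k)$}\label{sizesec}
In this section we count the cyclic summands of the cobordism groups. Let $a(n)=\sum_{i\le n}\dim N_i$, where
$N$ is the comodule of Theorem \ref{extthm}(c). This number can be read off from the series displayed there. In all
estimates, $k$ is fixed and $n\to\infty$.

\begin{thm}\label{sizethm} There is a splitting
$$\MO k\simeq Y\vee\bigvee_{i\ge0}\ \bigvee_{e_i}\Sigma^iH\F$$
with the following properties.
\begin{enumerate}[(a)]
\item $\displaystyle\sum_{i\le n}e_i\sim 2^{-(\f+1)(\f+2)/2}\,a(n)$.
\item For every $q$, $\displaystyle\sum_{i\le n}\dim(\pi_i(Y)\ot\F)=O(n^{-q}a(n))$.
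\end{enumerate}
In particular, the number of cyclic summands of $\bigoplus_{i\le n}\pi_i(\MO k)$ is asymptotic to
$2^{-(\f+1)(\f+2)/2}\,a(n)$.\end{thm}

For example, if $k=8$, the constant is $1/1024$. In this case $a(n)$ counts the partitions of integers at most $n$ into
parts $i$ with $\a(i-1)\ge3$, excluding the parts $16$, $24$, $28$, $30$, and $2^j-1$ for $j\ge5$.

We will prove that $N$ is almost entirely free over $B$. This resembles the asymptotic freeness of the symmetric powers of
a faithful representation of a finite group (\cite{Bry}), and our norms play the role of transfers in modular
invariant theory. We need some terminology, and then four lemmas.

A left $B_*$-comodule $M$ is a right $B$-module, with operations lowering degree. Call $m\in M$ \emph{invariant} if
it is killed by all elements of $B$ of positive degree. Every nonzero submodule contains a nonzero invariant. Let
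$\omega$ be the top-dimensional class of $B$. The elements $m\omega$ are invariant, and we call them \emph{norms}. If $M$ is
a comodule algebra and $y$ is invariant, then the Cartan formula gives $(xy)b=(xb)y$ for all $x\in M$ and $b\in B$.

The algebra $B$ is a Frobenius algebra of dimension $2^{(\f+1)(\f+2)/2}$. Free $B$-modules are injective, and an element
$m$ with $m\omega\ne0$ generates a free submodule. Hence we can write
\begin{equation}\label{dec}N=F\oplus N',\qquad\text{with $F$ free and }N'\omega=0.\end{equation}

\begin{lem}\label{normlem} For every $d\ge0$, there is a homogeneous norm $f\in N$ of degree greater than $d$, and an
(ungraded) algebra homomorphism $z:N\to\F$, such that $z(f)=1$ and $z(N_i)=0$ for $0<i\le d$.\end{lem}
\begin{proof} Choose distinct odd integers $u_1,\ldots,u_{\f+1}$ greater than $d+1$. For $1\le r\le\f+1$ and
$0\le c\le\f+1$, let
$$m(r,c)=2^{\f+2-c}u_r-1.$$
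These integers are odd, distinct, and greater than $d$, and none has the form $2^j-1$. The classes $s_m$ with $m$ odd and
$b_m$ with $m$ even are polynomial generators of $H_*(MO)$. Define $z:H_*(MO)\to\F$ by sending the generators
$s_{m(r,r)}$ to 1, and all the other generators to 0. Since $z(s_{2^j-1})=0$ for all $j\ge1$, the composite
$H_*(\MO k)\to H_*(MO)\to\F$ factors through $N$. We call the resulting map $z$ as well. It vanishes on $N_i$ for
$0<i\le d$.

Consider the algebra homomorphism
$$g=(1\ot z)\psi:N\to B_*.$$
Let $n_r=m(r,0)$. Then $n_r-1=2^{\f+2}(u_r-1)+(2^{\f+2}-2)$, and so $\a(n_r-1)>\f$. Thus $s_{n_r}$ lifts to $H_*(\MO k)$ by Lemma
\ref{liftlem}, and gives a class in $N$. For $1\le c\le\f+1$ we have $n_r+1-2^c=2^cm(r,c)$, and hence
$$z(s_{n_r+1-2^c})=z(s_{m(r,c)})^{2^c}=\begin{cases}1&\text{if }c=r\\0&\text{if }c\ne r.\end{cases}$$
Also $z(s_{n_r})=0$. By Lemma \ref{slem}(b), $g(s_{n_r})$ is congruent to $\z_r$ modulo the square of the augmentation
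ideal of $B_*$. That ideal is nilpotent and is generated by $\z_1,\ldots,\z_{\f+1}$, and so $g$ is onto.

It follows that $\langle\omega,g(y)\rangle=1$ for some $y\in N$, and by linearity we can take $y$ to be homogeneous. The
norm $f=y\omega$ satisfies $z(f)=\langle\omega,g(y)\rangle=1$. If $f$ had degree 0, then $1\in N$ would lie in a free
submodule, and $h_0$ would be 0 in $\ext_{B_*}(\F,N)$. This contradicts Proposition \ref{hprop}. So $f$ has positive
degree, and then $z(f)=1$ forces its degree to exceed $d$.\end{proof}

\begin{lem}\label{reglem} There is an infinite regular sequence $f_1,f_2,\ldots$ in $N$ consisting of homogeneous norms of
positive degree.\end{lem}
\begin{proof} Set $d_0=0$. Inductively, let $f_i$ and $z_i$ be given by Lemma \ref{normlem} with $d=d_{i-1}$, and let
$d_i$ be the degree of $f_i$.

The algebra $N$ is the quotient of $H_*(\BO k)$ by an ideal generated by primitives, and so it is a connected commutative
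Hopf algebra of finite type. By Borel's theorem \cite[7.11]{MM}, $N\approx S\ot T$ as algebras, where $S$ is polynomial and $T$
is a tensor product of truncated polynomial algebras. Let $\bar f_i$ be the image of $f_i$ in the quotient $S$. The maps $z_i$
kill nilpotent elements, and so they factor through $S$.

Say that a polynomial generator of $S$ is in block $i$ if its degree lies in $(d_{i-1},d_i]$. Then $\bar f_i$ involves only
blocks $1,\ldots,i$. Since $z_i(\bar f_i)=1$ and $z_i$ kills the earlier blocks, some monomial of $\bar f_i$ involves only
block $i$. Use the graded reverse lexicographic order in which generators of lower degree come last. In a given degree,
a monomial which avoids the first $i-1$ blocks is then larger than one which does not. So the leading monomial of
$\bar f_i$ involves only block $i$. These leading monomials are pairwise coprime, and therefore $\bar f_1,\bar f_2,\ldots$ is a
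regular sequence in $S$.

Finally, filter $N$ by the degree of the factor in $T$. This filtration is finite in each degree. The associated graded
object is a free $S$-module on which $f_i$ acts as $\bar f_i$. Hence the sequence is regular in $N$.\end{proof}

Let $R_j=N/(f_1,\ldots,f_j)$, with $R_0=N$. Since the $f_i$ are invariant, $R_j$ is a $B_*$-comodule algebra.

\begin{lem}\label{emblem} For every $j$, the composite $N'\subset N\to R_j$ is injective.\end{lem}
\begin{proof} We claim that if an invariant $x\in R_{i-1}$ maps to a norm in $R_i$, then $x$ is a norm. Indeed,
$x=x'\omega+f_iy$ for some $x',y\in R_{i-1}$. Then $f_iy$ is invariant. Since $f_i$ is invariant and is not a zero divisor
in $R_{i-1}$, $y$ is invariant. If $f_i=v\omega$, then $f_iy=(vy)\omega$, and so $x=(x'+vy)\omega$.

Applying the claim for $i=j,j-1,\ldots,1$, we see that an invariant of $N$ which maps to 0 in $R_j$ is a norm. By
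(\ref{dec}), all norms lie in $F$. So the kernel of $N'\to R_j$ contains no nonzero invariant, and hence is 0.\end{proof}

Let $a_j(n)$ be the dimension of the part of $R_j$ in degrees at most $n$, so that $a_0(n)=a(n)$.

\begin{lem}\label{growlem} For each $j$, we have $a_{j+3}(n)=O(n^{-1/2}a_j(n))$. Also $\dim N_n=O(n^{-1/4}a(n))$.\end{lem}
\begin{proof} Write $P(R_{j+3})=\sum\rho_nt^n$. Let $c(m)$ be the number of monomials of degree at most $m$ in
$f_{j+1},f_{j+2},f_{j+3}$. There is an $\epsilon>0$ with $c(m)\ge\epsilon(m+1)^3$ for all $m\ge0$. By Lemma \ref{reglem},
\begin{equation}\label{conv}a_j(n)=\sum_{m=0}^nc(m)\rho_{n-m}\ge\epsilon\sum_{m=0}^n(m+1)^3\rho_{n-m}.\end{equation}

Next we bound the individual coefficients $\rho_n$. Let $\sum\sigma(m)t^m$ be $t$ times the logarithmic derivative of
$P(R_{j+3})$. By Theorem \ref{extthm}(c) and Lemma \ref{reglem}, $P(R_{j+3})$ is $P(H^*(\BO k))$ times a product of factors
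$1-t^d$. By Borel's theorem, $P(H^*(\BO k))$ is $\prod(1-t^i)^{-g_i}$ times further factors of this kind, where $g_i$ is the
number of algebra generators of $H^*(\BO k)$ in degree $i$. The factors $1-t^d$ make nonpositive contributions to
$\sigma(m)$, and so $\sigma(m)\le\sum_{i\mid m}ig_i$.

By \cite{Serre}, $H^*(K)$ has at most $(1+\log_2i)^k$ generators in degree $i$. So $g_i=O(i)$ by Theorem \ref{stong}, and there is a
constant $\gamma$ with $\sigma(m)\le\gamma m^3$. Using (\ref{conv}), we obtain
$$n\rho_n=\sum_{m=1}^n\sigma(m)\rho_{n-m}\le(\gamma/\epsilon)\,a_j(n).$$
Since $a_j$ is nondecreasing, it follows that
\begin{equation}\label{rho}\rho_{n-m}=O(a_j(n)/n)\quad\text{uniformly for }0\le m\le n/2.\end{equation}

Now $a_{j+3}(n)=\sum_m\rho_{n-m}$. The terms with $m\le n^{1/2}$ contribute $O(n^{-1/2}a_j(n))$ by (\ref{rho}). The others
contribute $O(n^{-3/2}a_j(n))$ by (\ref{conv}). This proves the first statement.

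For the second, take $j=0$. There are at most $(m+1)^2$ monomials of degree exactly $m$ in $f_1,f_2,f_3$, and so
$\dim N_n\le\sum_m(m+1)^2\rho_{n-m}$. The terms with $m\le n^{1/4}$ contribute $O(n^{-1/4}a(n))$ by (\ref{rho}), and the
others contribute $O(n^{-1/4}a(n))$ by (\ref{conv}).\end{proof}

\begin{proof}[Proof of Theorem \ref{sizethm}] Let $a'(n)=\sum_{i\le n}\dim N'_i$. By Lemma \ref{emblem}, $a'(n)\le a_j(n)$ for
every $j$. So Lemma \ref{growlem} implies that
\begin{equation}\label{small}a'(n)=O(n^{-q}a(n))\quad\text{for every }q.\end{equation}

By Theorem \ref{extthm}(c) and (\ref{dec}), $H^*(\MO k)$ is the direct sum of $A\ot_B(N')^*$ and the free $A$-module
$A\ot_BF^*$. Let $e_i$ be the number of generators of the latter in degree $i$. By a theorem of Margolis \cite{Marg}, a free
summand of the cohomology of a bounded below spectrum of finite type is realized by a wedge summand made up of
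suspensions of $H\F$. This gives the splitting, with $H_*(Y)\approx A_*\cot_{B_*}N'$.

(a) Let $w$ be the degree of $\omega$. The comodule $F$ is a sum of $e_i$ copies of $\Sigma^iB_*$ for each $i$, and such a copy
lies in degrees $i$ through $i+w$. Therefore
$$a(n)-a'(n)\le\dim(B)\sum_{i\le n}e_i\le a(n+w).$$
The left side is asymptotic to $a(n)$ by (\ref{small}). So is the right side, by the second statement of Lemma
\ref{growlem}.

(b) Let $M$ be the mod 2 Moore spectrum. The group $\pi_i(Y)\ot\F$ embeds in $\pi_i(Y\w M)$, and the Adams spectral sequence
converging to $\pi_*(Y\w M)$ has
$$E_2\approx\ext_{B_*}(\F,N'\ot H_*(M)).$$
The May spectral sequence for $\ext_{B_*}(\F,H_*(M))$ begins with the polynomial algebra on the classes $h_{i,j}$ with
$i+j\le\f+1$, omitting $h_{1,0}$. There are finitely many of these classes, say $\ell$, and each lies in a positive stem. So
the total dimension of $\ext_{B_*}(\F,H_*(M))$ in stems at most $n$ is at most $(n+1)^\ell$. Filtering $N'$ by degree, we obtain
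$$\sum_{i\le n}\dim(\pi_i(Y)\ot\F)\le(n+1)^\ell a'(n).$$
The result follows from (\ref{small}).\end{proof}

\end{document}
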